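\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ns}{\mathcal{N}^{(\sigma)}}
\newcommand{\Nb}{\bar{\mathcal{N}}^{(\sigma)}}
\newcommand{\Ps}{\Pi^{(\sigma)}}

\begin{document}

\title{Pairing base stations to prove that shadowed
cellular networks appear Poisson}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poisson models are routinely applied to cellular networks whose base
stations are placed far from randomly. A theorem of B{\l}aszczyszyn,
Karray and Keeler supports this practice: under log-normal shadowing
of growing variance, the propagation losses from any empirically
homogeneous pattern of stations converge to those of a Poisson
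network. Earlier proofs find the limit of the mean measure of the
losses and then apply a Poisson limit or approximation theorem. We
give a proof that needs neither step. We pair the $i$th nearest
station with the $i$th nearest station of a Poisson network and give
the two the same shadowing. By the law of large numbers, all but
finitely many pairs have losses in a ratio close to one, and strong
shadowing sends the losses of the remaining pairs to infinity. The
statement for truncated networks then follows from Markov's
inequality. The same pairing also shows that the interference and the
SINR converge.
\end{abstract}

\section{Introduction}
The quality of service in a cellular network depends on the
propagation losses between a user and the base stations. When the
stations form a Poisson process, so do these losses, and quantities
such as the signal-to-interference-and-noise ratio (SINR) can be
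computed. Deployed networks are more regular than that. Nevertheless,
B{\l}aszczyszyn, Karray and Keeler~\cite[Theorem~3]{BKK13} proved that
every pattern with an asymptotic density produces Poisson losses in
the limit of strong log-normal shadowing. They also proved that very
near and very distant stations can be removed without changing the
limit.

The purpose of this paper is to give a simpler proof of both
statements. We place a Poisson network of the same density beside the
given one, pair the stations in order of distance from the user, and
let partners share one shadowing variable. Three observations then do
the work.
\begin{enumerate}
\item The losses of the Poisson network have \emph{exactly} the limit
law, whatever the strength of the shadowing.
\item The shadowing \emph{cancels} from the ratio of the two losses in
a pair, and this ratio tends to one along the sequence of pairs.
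\item The losses of any \emph{fixed} pair tend to infinity as the
shadowing grows.
\end{enumerate}
Under strong shadowing, therefore, the user hears only pairs whose two
members are almost indistinguishable.

\subsubsection*{Related work}
The proof in~\cite{BKK13}, extended to marked processes
in~\cite{BKK15}, finds the limit of the mean measure by evaluating
Gaussian integrals and cutting the plane into annuli. It then invokes
the classical Poisson limit theorem for sums of independent sparse
processes. The simplest earlier proof known to us is that of Keeler,
Ross and Xia~\cite[Theorem~1.1]{KRX}, which covers the untruncated
statement for general distance loss and fading. They bound, by
coupling, the total variation distance to a Poisson process with the
same mean measure. They then write this measure as an expected number
of stations in a random disc, and show that it converges while the
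bound vanishes. This approach is continued in~\cite{KRXB,MX}, and
Stein's method is used in~\cite{RS} to allow correlated shadowing.
A direct comparison with a Poisson network appears
in~\cite[Theorem~2.7]{KRX}, but it requires the two station processes
to be close in total variation, which fails for every deterministic
pattern.

Two of our ingredients are borrowed. The invariance of the Poisson
model, Lemma~\ref{l.inv}, appears in~\cite{BKKl} and
\cite[Lemma~1]{BKK13}, and has a counterpart in statistical
physics~\cite{Ruelle}. It is remarked in~\cite{BKK15} that this makes
the Poisson model a fixed point as well as a limit. Proving
convergence to a fixed point by coupling with a copy started there is
a classical idea that goes back to Doeblin; see~\cite{Lindvall}. What
we add is the pairing by rank with common shadowing, which, as far as
we know, has not been applied to this theorem before.

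Section~\ref{s.poisson} collects what we need about the Poisson model.
Section~\ref{s.conv} states the theorem, which is proved in
Appendix~\ref{a.main}. Section~\ref{s.sinr} gives a by-product on the
SINR that plays no part in that proof.

\section{The Poisson network}\label{s.poisson}
Fix $0<\lambda<\infty$, $K>0$ and $\beta>2$. The user is at the origin
of $\R^2$, and $B_0(r)$ is the open disc of radius $r$ around it. Let
$\Lambda$ be the measure on $\R^+=[0,\infty)$ given by
\begin{equation}\label{e.Lambda}
\Lambda([0,t])=\frac{\lambda\pi}{K^2}\,t^{2/\beta}.
\end{equation}

Let $\Phi=\{Y_i\}_{i\ge1}$ be a Poisson process of intensity $\lambda$
on $\R^2$, numbered so that $0<|Y_1|<|Y_2|<\cdots$. We use two
textbook facts about it. The first is the strong law of large
numbers~\cite[Section~4.2]{Kingman}:
\begin{equation}\label{e.slln}
\frac{\Phi(B_0(r))}{\pi r^2}\to\lambda
\quad\text{almost surely as }r\to\infty.
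\end{equation}
The second combines the marking and mapping
theorems~\cite[Theorems~5.1 and~5.6]{LP}. If $W,W_1,W_2,\dots$ are
independent and identically distributed (iid) and independent of
$\Phi$, and $g$ is measurable, then $\{g(Y_i,W_i)\}$ is a Poisson
process with intensity measure
$\lambda\int_{\R^2}\Prob\{g(y,W)\in\cdot\,\}\,dy$.

\begin{lemma}\label{l.inv}
Let $W,W_1,W_2,\dots$ be positive iid variables, independent of
$\Phi$, with $\E[W^2]=1$. Then $\{(K|Y_i|/W_i)^\beta\}_{i\ge1}$ is a
Poisson process with intensity measure $\Lambda$.
\end{lemma}
\begin{IEEEproof}
The process is Poisson by the fact just stated. With
$\tau=t^{1/\beta}/K$, its mean number of points in $[0,t]$ is
\[
\lambda\int_{\R^2}\Prob\{|y|\le\tau W\}\,dy
=\lambda\,\E[\pi\tau^2W^2]=\Lambda([0,t])
\]
by Fubini's theorem.
\end{IEEEproof}

\section{Convergence under strong log-normal shadowing}\label{s.conv}
\subsection{The model}
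The stations form a deterministic, locally finite pattern
$\phi=\{X_i\}_{i\ge1}$ in $\R^2$, with no point at the origin (see
Remark~\ref{r.conv}). We assume \emph{empirical homogeneity}:
\begin{equation}\label{e.hom}
\frac{\phi(B_0(r))}{\pi r^2}\to\lambda\qquad(r\to\infty).
\end{equation}
Number the stations so that $|X_1|\le|X_2|\le\cdots$, breaking ties
arbitrarily.

Let $Z_1,Z_2,\dots$ be independent standard normal variables, the same
for all $\sigma\ge0$. Following~\cite{BKK13}, put
\[
S_i^{(\sigma)}=e^{-\sigma^2/2+\sigma Z_i},\qquad
K(\sigma)=Ke^{-\sigma^2(\beta-2)/(2\beta^2)}.
\]
The propagation loss of station $i$ is
$L_i=K(\sigma)^\beta|X_i|^\beta/S_i^{(\sigma)}$. Writing
$s=\sigma/\beta$ and collecting the exponents, we get
\begin{equation}\label{e.L}
L_i=\Bigl(\frac{K|X_i|}{W_i}\Bigr)^{\beta},
\qquad W_i=e^{sZ_i-s^2}.
\end{equation}
We need only two properties of these variables:
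\begin{equation}\label{e.W}
\lim_{\sigma\to\infty}W_i=0,\qquad
\E[W_i^k]=e^{k(k-2)s^2/2}.
\end{equation}
In particular, $\E[W_i^2]=1$ for every $\sigma$.

The full and the truncated loss processes are
\[
\Ns=\{L_i:i\ge1\},\quad
\Nb=\{L_i:a_\sigma<|X_i|<b_\sigma\},
\]
where $0\le a_\sigma<b_\sigma\le\infty$.

\subsection{The convergence theorem}
\begin{theorem}[B{\l}aszczyszyn, Karray and Keeler]\label{t.main}
Assume~\eqref{e.hom}. As $\sigma\to\infty$, the process $\Ns$
converges weakly to the Poisson process on $\R^+$ with intensity
measure $\Lambda$. So does $\Nb$, provided that
\begin{equation}\label{e.ab}
\frac{\log\max(a_\sigma,1)}{\sigma^2}\to0,\qquad
\frac{\log b_\sigma}{\sigma^2}\to\infty.
\end{equation}
\end{theorem}

Appendix~\ref{a.main} contains the proof.

\begin{remark}\label{r.conv}
This is the whole of~\cite[Theorem~3]{BKK13}, with the conventions
of~\cite{BKK15}. The first condition in~\eqref{e.ab} follows from the
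original one, $\log(a_\sigma)/\sigma^2\to0$, and also allows
$a_\sigma=0$. A station at the origin would have loss $0$ for every
$\sigma$, so it has to be excluded if $\Ns$ is to have the stated
limit on $[0,\infty)$. Such a station contributes nothing to $\Nb$, or
to $\Ns$ viewed on $(0,\infty)$, and deleting it
preserves~\eqref{e.hom}. For those processes the theorem therefore
holds without the exclusion.
\end{remark}

\begin{remark}
The proof never evaluates the mean measure of $\Ns$, and it uses no
Poisson approximation, not even that of the binomial law. The Poisson
law enters only through Lemma~\ref{l.inv}, which involves neither
$\phi$ nor a limit. That lemma relies on the power-law distance loss
of the model, so the argument does not replace the results
of~\cite{KRX} for other loss functions, or their error bounds.
\end{remark}

\section{Interference and SINR}\label{s.sinr}
The strongest received power, the total received power and the SINR
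are
\[
M=\max_i\frac1{L_i},\quad I=\sum_i\frac1{L_i},\quad
\mathrm{SINR}=\frac{M}{N+I-M},
\]
where $N\ge0$ is the noise power. Weak convergence of $\Ns$ concerns
bounded intervals of losses, so by itself it does not control the
infinite sum $I$. The pairing does.

\begin{corollary}\label{c.sinr}
Assume~\eqref{e.hom}. As $\sigma\to\infty$, the vector
$(M,I,\mathrm{SINR})$ converges in distribution to the corresponding
vector for a Poisson process of losses with intensity measure
$\Lambda$.
\end{corollary}

We prove this in Appendix~\ref{a.sinr}.

\section*{Conclusions}
In two networks of the same density, the distances to the $i$th
nearest station are asymptotically equivalent, and strong shadowing
hides any fixed number of stations. The user therefore cannot tell the
two networks apart. Taking one of them to be Poisson, whose losses
have a law unaffected by the normalized shadowing, identifies the
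limit for all of them.

\appendix

\subsection{Proof of Theorem~\ref{t.main}}\label{a.main}
For a point process $\eta$ on $\R^+$, write $\eta(t)=\eta([0,t])$.
Weak convergence refers, as usual, to the vague topology. We use its
standard description by counts~\cite[Theorem~4.2]{Kallenberg}: if
$\eta$ has no fixed atoms, then $\eta_n$ converges weakly to $\eta$ if
and only if $(\eta_n(t_1),\dots,\eta_n(t_k))$ converges in
distribution to $(\eta(t_1),\dots,\eta(t_k))$ for all $k$ and all
$t_1,\dots,t_k>0$.

\begin{lemma}\label{l.rank}
If a locally finite pattern $\phi=\{X_i\}$, numbered by distance from
the origin, satisfies~\eqref{e.hom}, then $\lambda\pi|X_i|^2/i\to1$.
\end{lemma}
\begin{IEEEproof}
We have $|X_i|\to\infty$ and, with or without ties,
$\phi(B_0(|X_i|))<i\le\phi(B_0(|X_i|+1))$. Divide by
$\lambda\pi|X_i|^2$ and use~\eqref{e.hom}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{t.main}]
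\emph{The pairing.} Take the Poisson network $\Phi=\{Y_i\}$
independent of $(Z_i)$, and give $Y_i$ the shadowing of $X_i$:
\[
L_i'=\Bigl(\frac{K|Y_i|}{W_i}\Bigr)^{\beta},\qquad
\Ps=\{L_i':i\ge1\}.
\]
By Lemma~\ref{l.inv}, $\Ps$ is Poisson with intensity measure
$\Lambda$ for every $\sigma$. By the description of weak convergence
above, it suffices to show that for each fixed $t>0$ the three counts
$\Ps(t)$, $\Ns(t)$ and $\Nb(t)$ are equal with probability tending to
one.

By~\eqref{e.slln}, Lemma~\ref{l.rank} applies almost surely to $\Phi$
as well as to $\phi$. Hence, almost surely,
\begin{equation}\label{e.rho}
\rho_i:=\frac{L_i'}{L_i}
=\Bigl(\frac{|Y_i|}{|X_i|}\Bigr)^{\beta}\to1\qquad(i\to\infty).
\end{equation}
For $0<\epsilon<1$, the set $J=\{i:|\rho_i-1|>\epsilon\}$ is therefore
almost surely finite, and it \emph{does not depend on $\sigma$}.
(In particular $\Ns(t)\le|J|+\Ps(2t)$, so $\Ns$ is locally finite.)

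\emph{The full network.} If $\Ns(t)\ne\Ps(t)$, then for some $i$
exactly one of $L_i$ and $L_i'$ is at most $t$. If $i\notin J$, this
forces $|L_i'-t|\le\epsilon t$. The probability that $\Ps$ has such a
point is at most the mean number of such points, so
\begin{multline*}
\Prob\{\Ns(t)\ne\Ps(t)\}
\le\Lambda([t-\epsilon t,\,t+\epsilon t])\\
+\Prob\{\min(L_i,L_i')\le t\text{ for some }i\in J\}.
\end{multline*}
As $\sigma\to\infty$, each $W_i$ tends to $0$, so each $L_i$ and
$L_i'$ tends to infinity. Since $J$ is finite and does not depend on
$\sigma$, the last probability tends to $0$ by bounded convergence.
Letting $\epsilon\to0$ gives $\Prob\{\Ns(t)\ne\Ps(t)\}\to0$, which
proves the first statement.

\emph{The truncated network.} Put $\tau=t^{1/\beta}/K$, so that
$L_i\le t$ means $\tau W_i\ge|X_i|$. By~\eqref{e.W} and Markov's
inequality,
\[
\Prob\{L_i\le t\}\le\tau^k|X_i|^{-k}e^{k(k-2)s^2/2},\qquad k>0.
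\]
For $|X_i|\le a_\sigma$, take $k=1$ and use
$|X_i|^{-1}\le a_\sigma^2|X_i|^{-3}$. For $|X_i|\ge b_\sigma$, take
$k=4$ and use $|X_i|^{-4}\le b_\sigma^{-1}|X_i|^{-3}$. A union bound
over these removed stations gives
\begin{multline*}
\Prob\{\Nb(t)\ne\Ns(t)\}\\
\le\Bigl(\tau a_\sigma^2e^{-s^2/2}
+\tau^4b_\sigma^{-1}e^{4s^2}\Bigr)\sum_{i\ge1}|X_i|^{-3}.
\end{multline*}
The series converges because its terms are $O(i^{-3/2})$ by
Lemma~\ref{l.rank}. The bracket tends to $0$ by~\eqref{e.ab}, since
$s=\sigma/\beta$. This proves the second statement.
\end{IEEEproof}

\subsection{Proof of Corollary~\ref{c.sinr}}\label{a.sinr}
\begin{IEEEproof}
Keep the notation of Appendix~\ref{a.main}, and define $M'$ and $I'$
from the losses $L_i'$. The law of $(M',I')$ does not depend on
$\sigma$. At $\sigma=0$ we have $I'=\sum_i(K|Y_i|)^{-\beta}$, which is
almost surely finite by Lemma~\ref{l.rank}, as $\beta>2$. Since
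$1/L_i=\rho_i/L_i'$,
\[
\Delta:=\sum_i\Bigl|\frac1{L_i}-\frac1{L_i'}\Bigr|
\le\epsilon I'+\sum_{i\in J}\frac{|\rho_i-1|}{L_i'}.
\]
The finite sum tends to $0$ almost surely as $\sigma\to\infty$. Thus,
for every $\delta>0$,
\[
\limsup_{\sigma\to\infty}\Prob\{\Delta>2\delta\}
\le\Prob\{I'>\delta/\epsilon\}.
\]
Letting $\epsilon\to0$ shows that $\Delta\to0$ in probability. Both
$|M-M'|$ and $|I-I'|$ are at most $\Delta$, so $(M,I)$ converges in
distribution to $(M',I')$. Finally, $I'>M'$ almost surely, so the
continuous mapping theorem extends the convergence to
$(M,I,\mathrm{SINR})$.
\end{IEEEproof}

\end{document}
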